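\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\cf}{\mathcal F}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\HCF}{\operatorname{HC}_{\cf}}
\newcommand{\bs}{\boldsymbol}

\title[A short proof of the weighted orbit theorems]{A short proof of the weighted orbit theorems for hypercyclic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Li, Ruan and Yang on weighted orbits $\lambda_nT^nx$ in complex F-spaces: the characterization of the weights that can be removed, and the preservation of $\cf$-hypercyclic vectors by weights with a distal $\omega$-limit system avoiding zero.
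Both follow from one proposition, which is proved by taking a logarithm on the contractible set $\{P(T)x\colon P\neq0\}$.
The theorems of Charpentier--Ernst--Menet, Shkarin and Huang--Ye, on which the original proofs rest, are not used, and neither are compactifications.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T$ is an \emph{operator}, that is, a continuous linear self-map, on a complex F-space $X$.
A vector $x$ is \emph{hypercyclic}, written $x\in\HC(T)$, if $\Orb(x,T)=\{T^nx\colon n\in\N_0\}$ is dense.
For a complex sequence $\bs\lambda=(\lambda_n)_{n\in\N_0}$ and a Furstenberg family $\cf$, put
\begin{align*}
N_T^{\bs\lambda}(x,U)&=\{n\in\N_0\colon \lambda_nT^nx\in U\},\\
\HCF^{\bs\lambda}(T)&=\{x\in X\colon N_T^{\bs\lambda}(x,U)\in\cf\text{ for all nonempty open }U\subset X\}.
\end{align*}
We drop $\bs\lambda$ when it is $\bs1=(1,1,\dotsc)$, and we write $\HC^{\bs\lambda}(T)$ when $\cf$ is the family of infinite sets.
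Families and their cut--shift--and--paste (CuSP) property are recalled in Section 2.

Le\'on-Saavedra and M\"uller \cite{LM04} showed that $\HC^{\bs\lambda}(T)=\HC(T)$ for unimodular geometric weights, and Bayart and Costakis \cite{BC14} did so for polynomial phases.
Li, Ruan and Yang recently treated each of the two inclusions for much larger classes of weights.
Their first theorem says when a weight can be removed.

\begin{maintheorem}[{\cite[Theorem 1]{LRY}}]\label{thm:removal}
For a complex sequence $\bs\lambda$, the two conditions below are equivalent.
\begin{enumerate}
\item Every operator $T$ on a complex F-space satisfies $\HC^{\bs\lambda}(T)\subset\HC(T)$.
\item There are $0<a\leq b$ such that $a\leq|\lambda_n|\leq b$ whenever $\lambda_n\neq0$.
\end{enumerate}
When they hold, $\HCF^{\bs\lambda}(T)\subset\HCF(T)$ for all such $T$ and all families $\cf$ with the CuSP property.
\end{maintheorem}

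Their second theorem says when a weight can be inserted.
Give $\C^{\N_0}$ the product topology, let $B(z_0,z_1,\dotsc)=(z_1,z_2,\dotsc)$, and let
$\Omega_{\bs\lambda}=\bigcap_{N}\overline{\{B^n\bs\lambda\colon n\geq N\}}$.
For bounded $\bs\lambda$, this set is nonempty, compact and $B$-invariant.

\begin{maintheorem}[{\cite[Theorem 2]{LRY}}]\label{thm:insertion}
Suppose that $\bs\lambda$ is bounded, that $(\Omega_{\bs\lambda},B)$ is distal, and that $\Omega_{\bs\lambda}$ does not contain the zero sequence.
Then $\HCF(T)\subset\HCF^{\bs\lambda}(T)$ for all operators $T$ on complex F-spaces and all families $\cf$ with the CuSP property.
\end{maintheorem}

The proofs in \cite{LRY} rest on three substantial results.
Theorem \ref{thm:removal} is deduced from the scalar-set theorem of Charpentier, Ernst and Menet \cite[Theorem A]{CEM16}, whose proof has to be adapted from Banach spaces to F-spaces.
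That proof combines the theorem of \cite{LM04}, a chain of lemmas on the real multiples of a vector in an orbit closure, and a homotopy argument.
Theorem \ref{thm:insertion} is deduced from Shkarin's theorem on products with group rotations \cite[Corollary 4.1]{S08} and from a theorem of Huang and Ye \cite[Theorem 2.14]{HY12}, by which weakly scattering systems are disjoint from minimal distal ones.
The latter concerns compact systems and is carried over to operators through dynamical compactifications.

In this paper, we prove both theorems in full from textbook facts alone.
The common core is Proposition \ref{prop:key}, which does the work of both \cite{CEM16} and \cite{S08}.
Its method is the closed-subgroup and winding-number method of Le\'on-Saavedra and M\"uller, in the form given by Shkarin \cite[Section 2]{S08}, who traces it to Furstenberg \cite{F63}; see also Matheron \cite{M12}.
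Our point is that the method works in the noncompact group $(\C\setminus\{0\})\times\T$, where $\T$ is the unit circle.
It then handles the moduli of the scalars, their arguments and a rotation all at once.

For Theorem \ref{thm:insertion}, we replace the theorem of Huang and Ye by a direct argument with an ergodic measure on the distal system.
This use of an invariant measure is in the spirit of McMahon \cite{M78}; see also Keller \cite{K16}.
The argument ends with an instance of Furstenberg's theorem that weak mixing is disjoint from minimal distality \cite{F67}, which Oprocha and Zhang \cite{OZ13} have already proved without structure theory.
We quote \cite{HY12} from \cite{LRY} and have not compared our argument with the original proof there.
The counterexample for Theorem \ref{thm:removal} and the idea behind our use of the CuSP property are taken from \cite{LRY}.

Section 2 contains one lemma on families and one on distal systems.
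In Section 3, we prove the core proposition and Theorem \ref{thm:removal}.
In Section 4, we prove Theorem \ref{thm:insertion}.

\section{Furstenberg families and distal systems}

This section fixes the terminology and lists the standard facts that we use.
Write $\C^*=\C\setminus\{0\}$.
All the inclusions above are trivial for $X=\{0\}$, so we assume that $X\neq\{0\}$.
Every nonempty open subset of $X$ is then infinite.

\subsection{Furstenberg families}

A \emph{(Furstenberg) family} is a nonempty collection $\cf$ of nonempty subsets of $\N_0$ that contains all supersets of its members.
It has the \emph{CuSP property} \cite{BGLP22} if
\[
\bigcup_{j=1}^q\bigl(r_j+(A\cap I_j)\bigr)\in\cf
\]
whenever $A\in\cf$, $\N_0=I_1\cup\dots\cup I_q$ and $r_1,\dotsc,r_q\in\N_0$.

The following lemma reduces both inclusions to questions about density.
It merges the finite-cover arguments of \cite[Proposition 3.3 and Theorem 2]{LRY} into one sequential argument.

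\begin{lemma}\label{lem:cusp}
Let $\cf$ have the CuSP property, let the nonzero values of $\bs\alpha$ be bounded away from zero, and let $\bs\beta$ be bounded.
If $x\in\HCF^{\bs\alpha}(T)\setminus\HCF^{\bs\beta}(T)$, then there are $n_k\to\infty$ with $\alpha_{n_k}\neq0$ such that
$\bs\nu=\lim_k\alpha_{n_k}^{-1}B^{n_k}\bs\beta$
exists in $\C^{\N_0}$ and $\{\nu_rT^rx\colon r\in\N_0\}$ is not dense.
\end{lemma}

\begin{proof}
Choose a nonempty open set $U$ with $D=N_T^{\bs\beta}(x,U)\notin\cf$.
Let $W_k$ be the open ball of radius $1/k$ about $x$, with the points $0$ and $\alpha_nT^nx$, $n\leq k$, deleted.
Then $A_k=N_T^{\bs\alpha}(x,W_k)\in\cf$.
If every $n\in A_k$ had $n+r\in D$ for some $r\in\{0,\dotsc,k\}$, then cutting $A_k$ according to $r$ and shifting each piece by its $r$ would give a member of $\cf$ inside $D$.
So there is $n_k\in A_k$ with $[n_k,n_k+k]\cap D=\emptyset$.

By the choice of $W_k$, we have $n_k>k$, $\alpha_{n_k}\neq0$ and $\alpha_{n_k}T^{n_k}x\to x$.
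The sequences $\alpha_{n_k}^{-1}B^{n_k}\bs\beta$ are uniformly bounded, so a subsequence converges to some $\bs\nu$.
Along it, for each fixed $r$,
\[
\beta_{n_k+r}T^{n_k+r}x=\frac{\beta_{n_k+r}}{\alpha_{n_k}}\,T^r(\alpha_{n_k}T^{n_k}x)\longrightarrow\nu_rT^rx.
\]
The left-hand side is outside $U$ for $k\geq r$.
Hence $\nu_rT^rx\notin U$ for all $r$.
\end{proof}

\subsection{Distal systems}

A \emph{system} $(Z,R)$ is a continuous self-map $R$ of a nonempty metric space $Z$.
A point is \emph{transitive} if its orbit is dense.
A compact system $(Y,S)$ is \emph{minimal} if all its points are transitive; in that case $SY=Y$, and every invariant probability measure has full support.
It is \emph{distal} if $\inf_nd(S^ny,S^ny')>0$ for all $y\neq y'$.

We shall use the following standard facts.
\begin{enumerate}
\item[(F1)] A continuous map from a contractible space to $\T$ has the form $e^{i\varphi}$ with $\varphi$ real and continuous. This follows from homotopy lifting \cite[Proposition 1.30]{H02}.
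\item[(F2)] A closed subgroup of a locally compact abelian group is the intersection of the kernels of the continuous characters that are trivial on it \cite[Section 2.1]{R62}.
\item[(F3)] A nonempty compact Hausdorff semigroup in which all the maps $q\mapsto qp$ are continuous has an idempotent. This is the Ellis--Numakura lemma \cite[Lemma 8.4]{F81}.
\item[(F4)] Every compact system has an ergodic invariant probability measure. For such a measure, almost every point is a transitive point of the support \cite[Chapter 4]{EW11}.
\item[(F5)] If an ergodic probability-preserving map has no eigenvalue on $L^2$ other than $1$, then its product with any ergodic probability-preserving map is ergodic \cite[Theorem 2.36]{EW11}.
\end{enumerate}

Distality enters only through the next lemma.
Its proof is the classical idempotent argument of Ellis, which is used in the same way in \cite[Theorem 2.3]{LRY2}.

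\begin{lemma}\label{lem:distal}
Let $(Z,R)$ be a system and let $(Y,S)$ be a distal compact system.
If $(z,y')$ is a transitive point of $R\times S$, then so is $(z,y)$ for every $y\in Y$.
In particular, a distal compact system with a transitive point is minimal.
\end{lemma}

\begin{proof}
Give $Y^Y$ the product topology.
Let $\Lambda$ be the closure of $\{(R^nz,S^n)\colon n\in\N_0\}$ in $Z\times Y^Y$, and put $H=\{p\colon(z,p)\in\Lambda\}$.
Then $H$ is compact, and its elements are injective by distality.
If $p\in H$, then $(R^nz,S^np)\in\Lambda$ for all $n$.
Since $q\mapsto qp$ is continuous, it follows that $(z,qp)\in\Lambda$ for all $q\in H$.
Thus $H$ is a semigroup under composition.

Choose $n_j$ with $(R^{n_j}z,S^{n_j}y')\to(z,y)$, and let $p$ be a cluster point of $(S^{n_j})_j$.
Then $p\in H$ and $py'=y$.
By (F3), the compact semigroup $Hp$ contains an idempotent $qp$ with $q\in H$.
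An injective idempotent is the identity, so $qy=y'$.
Hence the orbit closure of $(z,y)$ contains the transitive point $(z,y')$, and it is therefore all of $Z\times Y$.
For the last assertion, let $Z$ be a point.
\end{proof}

\section{From weighted orbits to ordinary orbits}

In this section, we prove the core proposition and deduce Theorem \ref{thm:removal}.
We first dispose of the necessity of the bounds, by the construction of \cite[Proposition 3.1]{LRY}.

\begin{proposition}\label{prop:necessity}
If condition {\rm(2)} of Theorem \ref{thm:removal} fails, then $\HC^{\bs\lambda}(B)\not\subset\HC(B)$ for the backward shift $B$ on $\C^{\N_0}$.
\end{proposition}

\begin{proof}
The nonzero terms of $\bs\lambda$ have a subsequence whose moduli tend to $0$ or to $\infty$.
List the nonempty finite words over $\mathbb Q+i\mathbb Q$ as $w_1,w_2,\dotsc$, with lengths $l_1,l_2,\dotsc$.
We can choose $p_k$ recursively so that $p_{k+1}\geq p_k+l_k$, $\lambda_{p_k}\neq0$, and no letter of $w_k/\lambda_{p_k}$ has modulus in $(1,2)$.
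Let $x$ carry the word $w_k/\lambda_{p_k}$ starting at position $p_k$ for each $k$, and zeros elsewhere.

Then $\lambda_{p_k}B^{p_k}x$ begins with $w_k$, so it lies in any given nonempty open set for infinitely many $k$.
On the other hand, the orbit of $x$ misses $\{z\colon1<|z_0|<2\}$.
\end{proof}

For $K\subset\C^*$, write $K\Orb(x,T)=\{cT^nx\colon c\in K,\ n\in\N_0\}$.
The first half of the next lemma is the usual quotient argument; compare \cite{W03}, \cite[Lemmas 3.5 and 3.6]{CEM16} and \cite[Proposition 3.2]{LRY}.
The second half is the usual contraction of the infinite-dimensional sphere.

\begin{lemma}\label{lem:L}
Let $K\subset\C^*$ be compact, let $K\Orb(x,T)$ be dense in $X$, and put
\[
L=\{P(T)x\colon P\text{ a nonzero complex polynomial}\}.
\]
Then $K\Orb(u,T)$ is dense for every $u\in L$, and $L$ is contractible.
\end{lemma}

\begin{proof}
Let $a\in\C$ and let $\dot x$ be the image of $x$ in $Q=X/\overline{(T-a)X}$.
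The vectors $ca^n\dot x$, with $c\in K$ and $n\in\N_0$, are dense in $Q$.
The scalars $ca^n$ are bounded if $|a|\leq1$ and bounded away from zero otherwise, so they are not dense in $\C$.
This forces $\dot x=0$, and then $Q=\{0\}$.
Thus every $T-a$ has dense range, and by factorization so does $P(T)$ for every $P\neq0$.
Hence $K\Orb(P(T)x,T)=P(T)(K\Orb(x,T))$ is dense.

For $P\neq0$ and $0\leq t\leq1$, the polynomials $(1-t+tz)P(z)$ and $(1-t)zP(z)+t$ are nonzero.
So the homotopies $(1-t)u+tTu$ and $(1-t)Tu+tx$ stay in $L$, and together they contract $L$ to $x$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $K\subset\C^*$ be compact and let $K\Orb(x,T)$ be dense in $X$.
Then for all $c\in\C^*$ and $\zeta\in\T$, there is a sequence $(n_j)_j$ in $\N_0$ with
\[
T^{n_j}x\to c^{-1}x\quad\text{and}\quad\zeta^{n_j}\to\zeta.
\]
In particular, $x$ is hypercyclic.
\end{proposition}

\begin{proof}
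Fix $\zeta$ and let $L$ be as in Lemma \ref{lem:L}.
For $u,v\in L$, let $M_u$ be the closure of $\{(T^nu,\zeta^n)\colon n\in\N_0\}$ in $X\times\T$, and put
\[
F(u,v)=\{(c,w)\in\C^*\times\T\colon(c^{-1}v,w)\in M_u\},\qquad G=F(x,x).
\]
We must show that $(c,\zeta)\in G$ for all $c\in\C^*$.
The sets $F(u,v)$ are closed in the group $\C^*\times\T$, and they satisfy
\begin{enumerate}
\item[(a)] $(c,\zeta^n)\in F(u,cT^nu)$;
\item[(b)] $F(u,v)F(v,v')\subset F(u,v')$;
\item[(c)] $F(u,v)$ meets $K\times\T$.
\end{enumerate}
Property (a) is immediate.
For (b), if $(c^{-1}v,w)\in M_u$, then $(c^{-1}T^nv,w\zeta^n)\in M_u$ for all $n$, so multiplication by $(c^{-1},w)$ maps $M_v$ into $M_u$.
For (c), use Lemma \ref{lem:L} to write $v=\lim_jc_jT^{n_j}u$ with $c_j\in K$, and take a cluster point of $(c_j,\zeta^{n_j})_j$.

\medskip
\noindent\textbf{Step 1: $G$ is a group.}
By (a) and (b), $G$ is a closed semigroup containing the identity.
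By (c) for the pair $(x,t^{-1}x)$, it meets $tK\times\T$ for every $t>0$.
So the homomorphism $\ell(c,w)=\log|c|$ takes both signs on $G$.
Given $g\in G$, choose $h\in G$ and $s\geq0$ with $\ell(g)+s\ell(h)=0$.
The elements $g_n=g^nh^{\lfloor sn\rfloor}$ lie in the compact set where $|\ell|\leq|\ell(h)|$, so some subsequence $(g_{n_j})_j$ converges.
Then $g^{-1}g_{n_{j+1}}g_{n_j}^{-1}$ is a product of nonnegative powers of $g$ and $h$, and it tends to $g^{-1}$.
Hence $g^{-1}\in G$.

\medskip
\noindent\textbf{Step 2: a character gives an eigenfunction.}
Let $\chi$ be a continuous character of $\C^*\times\T$ that is trivial on $G$.
For $u\in L$, the sets $F(x,u)$ and $F(u,x)$ are nonempty and their product lies in $G$.
So $\chi$ takes a single value $f(u)$ on $F(x,u)$.
We have $f(x)=1$ and, by (a) and (b),
\begin{equation}\label{eq:eigen}
f(cT^nu)=\chi(c,\zeta^n)f(u)\qquad(c\in\C^*,\ n\in\N_0,\ u\in L).
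\end{equation}
The function $f\colon L\to\T$ is continuous.
Indeed, let $u_j\to u$ in $L$, and use (c) to pick $\gamma_j\in F(x,u_j)$ in the compact set $K\times\T$.
Since $M_x$ is closed, every cluster point of $(\gamma_j)_j$ lies in $F(x,u)$.
Hence $f(u_j)=\chi(\gamma_j)\to f(u)$.

\medskip
\noindent\textbf{Step 3: the eigenfunction is constant.}
By Lemma \ref{lem:L} and (F1), $f=e^{i\varphi}$ with $\varphi\colon L\to\mathbb R$ continuous and $\varphi(x)=0$.
By \eqref{eq:eigen}, the function $u\mapsto\varphi(cT^nu)-\varphi(u)$ takes its values in a coset of $2\pi\mathbb Z$.
As $L$ is connected, it is constant, equal to $\varphi(cT^nx)$.
Therefore $\psi(c)=\varphi(cx)$ is a continuous homomorphism $\C^*\to\mathbb R$, and
\[
\varphi(cT^nx)=\psi(c)+n\theta,\qquad\text{where }\theta=\varphi(Tx).
\]
Replacing $\chi$ by $\overline\chi$ if necessary, we may assume that $\theta\geq0$.
Then $\varphi\geq\min_K\psi$ on the dense subset $K\Orb(x,T)$ of $L$, and hence on all of $L$.
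So the homomorphism $\psi$ is bounded below, which forces $\psi=0$.
By density again, $\varphi$ maps the connected set $L$ into the closed discrete set $\theta\N_0$.
Thus $\varphi=0$.

It follows that $\chi(c,\zeta)=f(cTx)=1$ for every $c\in\C^*$.
Since $\chi$ was arbitrary, Step 1 and (F2) give $(c,\zeta)\in G$, as required.
In particular, $\overline{\Orb(x,T)}$ contains $\C^*x$.
Being $T$-invariant, it contains $K\Orb(x,T)$, so it equals $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:removal}]
Proposition \ref{prop:necessity} gives (1)$\Rightarrow$(2).
Assume (2) and put $K=\{c\colon a\leq|c|\leq b\}$.
Let $\cf$ be any family and let $x\in\HCF^{\bs\lambda}(T)$.
For every nonempty open set $U$, some $\lambda_nT^nx$ lies in $U\setminus\{0\}$.
Hence $K\Orb(x,T)$ is dense, and $x\in\HC(T)$ by Proposition \ref{prop:key}.
In particular, (1) holds.

Now suppose that $\cf$ has the CuSP property and that $x\notin\HCF(T)$.
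Apply Lemma \ref{lem:cusp} with $\bs\alpha=\bs\lambda$ and $\bs\beta=\bs1$.
The resulting sequence is $\bs\nu=c^{-1}\bs1$ for some $c\in K$.
So $c^{-1}\Orb(x,T)$ is not dense, which contradicts $x\in\HC(T)$.
\end{proof}

\section{From ordinary orbits to weighted orbits}

In this section, we show that a hypercyclic vector and any point of a minimal distal system have a dense joint orbit, and we deduce Theorem \ref{thm:insertion}.
Proposition \ref{prop:key} serves here to exclude eigenvalues.

\begin{lemma}\label{lem:rigid}
Let $x\in\HC(T)$ and let $\mu$ be an ergodic invariant probability measure on a minimal distal compact system $(Y,S)$.
Let $A\subset Y$ be a Borel set such that
\begin{equation}\label{eq:rigid}
\mu(A\mathbin\triangle S^{-n_j}A)\to0\quad\text{whenever}\quad T^{n_j}x\to x.
\end{equation}
If $\mu(A)>0$, then $A$ is dense in $Y$.
\end{lemma}

\begin{proof}
Define $\pi\colon Y\to\{0,1\}^{\N_0}$ by $\pi(y)=(1_A(S^ny))_n$.
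Since $\pi S=B\pi$, the image $\rho$ of $\mu$ under $\pi$ is invariant and ergodic for $B$.
Let $Z$ be its support.

Suppose that $g\circ B=\zeta g$ with $0\neq g\in L^2(\rho)$.
Composition with $B$ is an isometry of $L^2(\rho)$, so $\zeta\in\T$.
Proposition \ref{prop:key}, with $K=\{1\}$ and $c=1$, gives $n_j$ with $T^{n_j}x\to x$ and $\zeta^{n_j}\to\zeta$.
If $C$ is a cylinder determined by the first $l$ coordinates, then
\[
\rho(C\mathbin\triangle B^{-n_j}C)\leq l\,\mu(A\mathbin\triangle S^{-n_j}A)\to0.
\]
The indicators of cylinders span a dense subspace of $L^2(\rho)$, so $g\circ B^{n_j}\to g$.
But $g\circ B^{n_j}=\zeta^{n_j}g\to\zeta g$.
Hence $\zeta=1$.

By (F5), $\rho\times\mu$ is ergodic for $B\times S$.
Its support is $Z\times Y$, and it is the image of $\mu\times\mu$ under $\pi\times\mathrm{id}$.
By (F4), there are therefore $y,y'\in Y$ such that $(\pi(y),y')$ is a transitive point of $(Z\times Y,B\times S)$.
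By Lemma \ref{lem:distal}, so is $(\pi(y),y)$.
The relatively open set $Z_1=\{z\in Z\colon z_0=1\}$ is nonempty, because $\rho(Z_1)=\mu(A)>0$.
So for every nonempty open set $O\subset Y$, the orbit of $(\pi(y),y)$ enters $Z_1\times O$.
This means that $S^ny\in A\cap O$ for some $n$.
\end{proof}

\begin{proposition}\label{prop:joint}
Let $x\in\HC(T)$ and let $(Y,S)$ be a minimal distal compact system.
Then $(x,y)$ is a transitive point of $T\times S$ for every $y\in Y$.
\end{proposition}

\begin{proof}
Choose an ergodic measure $\mu$ on $Y$ by (F4), and let $V_k$ be the open ball of radius $1/k$ about $x$.
For a nonempty open set $O\subset Y$, put
\[
A_k=\{y\in Y\colon S^ny\notin O\text{ for all }n\in N_T(x,V_k)\},\qquad A=\bigcup_{k\geq1}A_k.
\]
The sets $A_k$ are closed and increase with $k$.
If $T^mx\in V_k$, choose $l$ with $T^mV_l\subset V_k$.
Then $m+N_T(x,V_l)\subset N_T(x,V_k)$, so $S^mA_k\subset A_l$.
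Thus $A_k$ lies in both $A$ and $S^{-m}A$.
These two sets have the same measure, so
\[
\mu(A\mathbin\triangle S^{-m}A)\leq2\mu(A\setminus A_k)\qquad\text{whenever }T^mx\in V_k.
\]
The right-hand side tends to $0$ as $k\to\infty$, which proves \eqref{eq:rigid}.
Moreover, $A$ misses $O$, since $0\in N_T(x,V_k)$ for all $k$.
Lemma \ref{lem:rigid} now gives $\mu(A)=0$.

Let $O$ run through a countable base of $Y$, and pick $y'$ outside all the corresponding null sets $A$.
The orbit of $(x,y')$ meets every $V_k\times O$, so its closure contains $\{x\}\times Y$.
Since $SY=Y$, this closure contains $\{T^nx\}\times Y$ for all $n$, and so it equals $X\times Y$.
The conclusion follows from Lemma \ref{lem:distal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:insertion}]
Suppose that $x\in\HCF(T)\setminus\HCF^{\bs\lambda}(T)$.
Lemma \ref{lem:cusp}, with $\bs\alpha=\bs1$ and $\bs\beta=\bs\lambda$, gives $\bs\nu\in\Omega_{\bs\lambda}$ such that $\{\nu_rT^rx\colon r\in\N_0\}$ is not dense.
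Let $Y\subset\Omega_{\bs\lambda}$ be the closure of the $B$-orbit of $\bs\nu$.
Then $(Y,B)$ is distal, and it is minimal by Lemma \ref{lem:distal}.
Since $x$ is hypercyclic, Proposition \ref{prop:joint} shows that $(x,\bs\nu)$ has a dense orbit in $X\times Y$.

By hypothesis, $\nu_p\neq0$ for some $p$.
The continuous map $(u,\bs y)\mapsto y_0u$ from $X\times Y$ to $X$ is therefore onto, as one sees by taking $\bs y=B^p\bs\nu$.
It sends the dense orbit of $(x,\bs\nu)$ to $\{\nu_rT^rx\colon r\in\N_0\}$, so this set is dense, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC14}
F. Bayart and G. Costakis, \emph{Hypercyclic operators and rotated orbits with polynomial phases}, J. Lond. Math. Soc. (2) \textbf{89} (2014), 663--679.

\bibitem{BGLP22}
A. Bonilla, K.-G. Grosse-Erdmann, A. L\'opez-Mart\'inez and A. Peris, \emph{Frequently recurrent operators}, J. Funct. Anal. \textbf{283} (2022), 109713.

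\bibitem{CEM16}
S. Charpentier, R. Ernst and Q. Menet, \emph{$\Gamma$-supercyclicity}, J. Funct. Anal. \textbf{270} (2016), 4443--4465.

\bibitem{EW11}
M. Einsiedler and T. Ward, \emph{Ergodic Theory with a View towards Number Theory}, Graduate Texts in Mathematics 259, Springer, 2011.

\bibitem{F63}
H. Furstenberg, \emph{The structure of distal flows}, Amer. J. Math. \textbf{85} (1963), 477--515.

\bibitem{F67}
H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

\bibitem{F81}
H. Furstenberg, \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton University Press, 1981.

\bibitem{H02}
A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{HY12}
W. Huang and X. Ye, \emph{Generic eigenvalues, generic factors and weak disjointness}, Contemp. Math. \textbf{567}, Amer. Math. Soc., 2012, 119--142.

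\bibitem{K16}
G. Keller, \emph{Maximal equicontinuous generic factors and weak model sets}, arXiv:1610.03998.

\bibitem{LM04}
F. Le\'on-Saavedra and V. M\"uller, \emph{Rotations of hypercyclic and supercyclic operators}, Integral Equations Operator Theory \textbf{50} (2004), 385--391.

\bibitem{LRY}
J. Li, Y. Ruan and Y. Yang, \emph{Weighted orbits of hypercyclic vectors on F-spaces}, arXiv:2611.04629.

\bibitem{LRY2}
J. Li, Y. Ruan and Y. Yang, \emph{Weighted recurrence for linear operators}, arXiv:2612.05347.

\bibitem{M12}
\'E. Matheron, \emph{Subsemigroups of transitive semigroups}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 1043--1071.

\bibitem{M78}
D. C. McMahon, \emph{Relativized weak disjointness and relatively invariant measures}, Trans. Amer. Math. Soc. \textbf{236} (1978), 225--237.

\bibitem{OZ13}
P. Oprocha and G. Zhang, \emph{On weak product recurrence and synchronization of return times}, Adv. Math. \textbf{244} (2013), 395--412.

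\bibitem{R62}
W. Rudin, \emph{Fourier Analysis on Groups}, Interscience, 1962.

\bibitem{S08}
S. Shkarin, \emph{Universal elements for non-linear operators and their applications}, J. Math. Anal. Appl. \textbf{348} (2008), 193--210.

\bibitem{W03}
J. Wengenroth, \emph{Hypercyclic operators on non-locally convex spaces}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1759--1761.

\end{thebibliography}

\end{document}
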